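\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\vp}{\varphi}
\newcommand{\tp}{\widetilde\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\Df}{\mathsf D}
\newcommand{\Mx}{\mathcal M}
\newcommand{\Ft}{\mathcal F}

\begin{document}

\title[Maximal error estimates]{Maximal error estimates for periodic multivariate quasi-interpolation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolomoitsev and Prestin estimated the $L_p$-error of periodic quasi-interpolation operators by best approximations, moduli of smoothness, and $K$-functionals. We prove that, for $1<p<\infty$, the same quantities control the pointwise supremum of the errors over all finer grids. For the grids $M^{-j}\Z^d$, we find the exact Dini-type condition on the modulus of continuity of the averaging kernels under which this is true. For Kantorovich-type operators with the Dirichlet kernel, the supremum may be taken over all the grids $n^{-1}\Z^d$, in every dimension. These operators converge almost everywhere for each $f\in L_p$ if and only if the averaging windows remain comparable to the mesh size.
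\end{abstract}

\maketitle

\section{Introduction}

A quasi-interpolation operator recovers a function from local measurements taken on a grid. On the torus $\T^d$, it has the form
\begin{equation}\label{Q}
Q_jf=\frac1{m^j}\sum_{k\in D(M^j)}\tp_j*f(M^{-j}k)\,\vp_j(\cdot-M^{-j}k),
\end{equation}
where $M$ is a diagonal dilation matrix, $m=|\det M|$, the kernel $\tp_j$ describes the measurement, and $\vp_j$ is a trigonometric polynomial (see Section~2). If the measurements are mean values over small boxes, one speaks of Kantorovich-type operators.

For $\tp_j\in L_q$, Kolomoitsev and Prestin \cite[Theorems~4.1--4.3]{KP} proved, under stability and compatibility conditions on the kernels, that
\begin{equation}\label{old}
\|f-Q_jf\|_p\le C\,\mathcal W_j(f),
\end{equation}
where $\mathcal W_j(f)$ is the error of best approximation, a modulus of smoothness, or a $K$-functional. They also obtained matching lower bounds. Later, sharp estimates were found for point samples \cite{KL}, in Banach lattices \cite{K1,K2}, and for algebraic interpolation in weighted spaces \cite{ACK}. These estimates concern the norm of the error on a given grid.

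Almost everywhere convergence is known for multiresolution expansions with an integrable radial majorant \cite{KKR} and for certain modified interpolation polynomials \cite{Me}. The Dirichlet kernel is more delicate. Fourier sums converge almost everywhere by the Carleson--Hunt theorem \cite{C,H}. In contrast, by the theorem of Gr\"unwald and Marcinkiewicz, the interpolation polynomials $I_nf$ of a continuous function can diverge almost everywhere \cite[Ch.~X]{Z}.

Our goal is to strengthen \eqref{old}, for $1<p<\infty$, to
\begin{equation}\label{new}
\Big\|\sup_{i\ge j}|f-Q_if|\Big\|_p\le C\,\mathcal W_j(f).
\end{equation}
Summing \eqref{old} gives only the bound $(\sum_{i\ge j}\mathcal W_i(f)^p)^{1/p}$, which can be infinite. Let $\omega$ majorize the $L_q$-moduli of continuity of the rescaled kernels $\tp_j$. We prove that \eqref{new} holds for the whole class of such kernels if and only if
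\begin{equation}\label{Dini}
\sum_{k=1}^\infty k^{-1/q}\,\omega(2^{-k})<\infty .
\end{equation}
For $\omega(t)=\log^{-\gamma}(1/t)$, this means that $\gamma>1/p$. If $p\ge2$, then \eqref{Dini} is the only addition to the hypotheses of \cite{KP} for uniformly stable kernels. If $p<2$, we also require $\tp_j$ to be local and use the $\ell_2$-valued form of the multiplier conditions. Without some regularity of $\tp_j$, even almost everywhere convergence for continuous functions can fail.

We then pass from the lacunary grids $M^{-j}\Z^d$ to all the grids $n^{-1}\Z^d$. For example, let ${\rm Avg}_tf(x)$ be the mean of $f$ over the cube with center $x$ and side $t$. For every $d\ge1$, $1<p<\infty$, and $\sigma\in(0,1]$, we prove that
\begin{equation}\label{ex1}
\bigg\|\sup_{n\ge N}\Big|f-\frac1{n^d}\sum_{k\in D(n)}{\rm Avg}_{\sigma/n}f\Big(\frac kn\Big)\mathscr D_n\Big(\cdot-\frac kn\Big)\Big|\bigg\|_p\asymp\Omega_2(f,1/N)_p,
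\end{equation}
where $\mathscr D_n$ is the Dirichlet kernel. For the corrected kernel
$$
\mathscr D^\chi_{n,\sigma}(x)=\sum_{k\in D(n)}\prod_{i=1}^d\frac{\pi\sigma k_i/n}{\sin(\pi\sigma k_i/n)}\,e^{2\pi{\rm i}k\cdot x},
$$
we obtain
\begin{equation}\label{ex2}
\bigg\|\sup_{n\ge N}\Big|f-\frac1{n^d}\sum_{k\in D(n)}{\rm Avg}_{\sigma/n}f\Big(\frac kn\Big)\mathscr D^\chi_{n,\sigma}\Big(\cdot-\frac kn\Big)\Big|\bigg\|_p\asymp E_N(f)_p .
\end{equation}
The model relations (1.4) and (1.5) of \cite{KP} are these statements for the single index $n=N=2^j$. In particular, the Carleson--Hunt theorem holds for the interpolation of local means. We have not found this in the literature, even for $d=1$. The questions that remain open are listed in Remark~\ref{open}.

Section~2 fixes the notation. Section~3 contains the estimates of the aliasing terms. We prove \eqref{new} in Subsection~4.1, treat all uniform grids in Subsection~4.2, and give the counterexamples in Subsection~4.3.

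\section{Basic notation}

Throughout the paper,
$$
1<p<\infty,\qquad 1/p+1/q=1,\qquad r=\max\{p,2\},\qquad p_*=\min\{p,q\}.
$$
We write $\T^d=\R^d/\Z^d$, $L_p=L_p(\T^d)$, and $\e(t)=e^{2\pi{\rm i}t}$. Fourier coefficients are denoted by $\widehat f(k)$, the Fourier transform on $\R^d$ by $\Ft$, and the length of a multi-index by $[\alpha]$. The operator $\mu(\Df)$ multiplies $\widehat f(k)$ by $\mu(k)$. We fix $M={\rm diag}(m_1,\dots,m_d)$ with integers $|m_i|\ge2$, and put $m=|\det M|$. The constants $c,C$ do not depend on $f$ or on the indices of the grids and frequency blocks.

Let $A$ be an invertible diagonal matrix; scalar matrices are identified with numbers. We put $D(A)=A[-\frac12,\frac12)^d\cap\Z^d$ and $\mathscr D_A(x)=\sum_{k\in D(A)}\e(k\cdot x)$. By $\mathcal T_A$ we denote the polynomials with spectrum in $D(A)$, and by $E_A(f)_p$ the distance from $f$ to $\mathcal T_A$ in $L_p$. For an integer matrix $A$, the polynomial $I_Ag\in\mathcal T_A$ interpolates $g$ on $A^{-1}\Z^d$. Further,
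$$
\Omega_s(f,A^{-1})_p=\sup_{|Ah|<1}\|\Delta_h^sf\|_p,\qquad
\mathcal K_s^\Delta(f,A^{-1})_p=\inf_g\big\{\|f-g\|_p+\big\||A^{-1}\Df|^sg\big\|_p\big\}.
$$
For $s\in\N$, these two quantities are equivalent uniformly in $A$, by \cite{JS} and the Marcinkiewicz multiplier theorem.

We fix $v\in C^\infty(\R^d)$ equal to $1$ on $[-\frac14,\frac14]^d$ and supported in $[-\frac38,\frac38]^d$. Put $\phi=\Ft^{-1}v$ and $V_j=v(M^{-j}\Df)$ for $j\in\Z$. Then $V_iV_j=V_j$ for $i>j$, and $V_{j+1}$ is the identity on $\mathcal T_{M^j}$.

We use the following standard facts (see \cite{G}). The strong maximal operator $\Mx$, formed with boxes parallel to the axes, is bounded on $L_p$ and on $L_p(\ell_r)$. It dominates the averages
$$
\mathcal P_Af(x)=\int_{\R^d}|f(x-A^{-1}z)|\prod_{i=1}^d(1+z_i^2)^{-1}\,{\rm d}z\le C\Mx f(x).
$$
If $\mu$ is supported in a cube of fixed size with an arbitrary center, then $|\Ft^{-1}\mu(z)|\le C\|\mu\|_{C^{2d}}\prod_i(1+z_i^2)^{-1}$. Hence
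\begin{equation}\label{P1}
|\mu(A^{-1}\Df)f(x-A^{-1}y)|\le C\|\mu\|_{C^{2d}}(1+|y|)^{2d}\,\mathcal P_Af(x).
\end{equation}
Let, in addition, $A$ be an integer matrix, let $\mathcal V(x)=\sum_k\mu(A^{-1}k)\e(k\cdot x)$, and let $g$ be the periodic step function equal to $c_k$ on $A^{-1}(k+[0,1)^d)$. By Poisson's formula,
\begin{equation}\label{P2}
\bigg|\frac1{|\det A|}\sum_{k\in D(A)}c_k\mathcal V(x-A^{-1}k)\bigg|\le C\|\mu\|_{C^{2d}}\,\mathcal P_Ag(x).
\end{equation}
For $\mu$ smooth away from the origin with $\mu(0)=0$, put
$$
\|\mu\|_*=\max_{\alpha\in\{0,1\}^d}\ \sup_{\xi\ne0}|\xi^\alpha\partial^\alpha\mu(\xi)|.
$$
This norm is invariant under diagonal dilations. The Marcinkiewicz theorem and Khintchine's inequality give, for every finite family $\{\mu_i\}$,
\begin{equation}\label{LP}
\|\{\mu_i(\Df)f\}\|_{L_p(\ell_2)}\le C\max_{\pm}\Big\|\sum_i\pm\mu_i\Big\|_*\|f\|_p .
\end{equation}

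\begin{definition}
A sequence of functions $\mu_j$ on $\Z^d$ is called admissible if
$$
\|\{\mu_j(\Df)g_j\}\|_{L_p(\ell_r)}\le C\|\{g_j\}\|_{L_p(\ell_r)}\quad\text{for all }\{g_j\}.
$$
\end{definition}

For $p\ge2$, this says only that the $L_p$-multiplier norms of $\mu_j$ are bounded. For every $p$, the sequence $\chi_{D(M^j)}$ is admissible by the vector-valued M.~Riesz theorem. So is $\mu(M^{-j}\cdot)$ for $\mu\in C_c^\infty$, by \eqref{P1}. Products of admissible sequences are admissible.

Following \cite{KP}, we put
$$
\|\psi\|_{\mathcal L_{q,j}}=\bigg(m^j\int_{M^{-j}[0,1)^d}\Big(\frac1{m^j}\sum_{k\in D(M^j)}|\psi(x-M^{-j}k)|\Big)^q{\rm d}x\bigg)^{1/q}.
$$
We have
\begin{equation}\label{samp}
\Big(\frac1{m^j}\sum_{k\in D(M^j)}|\psi*f(M^{-j}k)|^p\Big)^{1/p}\le\|\psi\|_{\mathcal L_{q,j}}\|f\|_p,\qquad
\|\psi\|_q\le m^{j/p}\|\psi\|_{\mathcal L_{q,j}}.
\end{equation}
The first inequality is \cite[Lemma~3.5]{KP}, and the second follows from $\ell_1\subset\ell_q$.

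By $\omega$ we denote a modulus of continuity, that is, a continuous, non-decreasing, subadditive function on $[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$.

\begin{definition}
We write $\{\tp_j\}\in H_q^\omega$ if, for all $j$ and $h\in\R^d$,
\begin{equation}\label{Hw}
\|\tp_j\|_{\mathcal L_{q,j}}\le C,\qquad \|\tp_j-\tp_j(\cdot-M^{-j}h)\|_{\mathcal L_{q,j}}\le C\omega(|h|),
\end{equation}
and if, in the case $p<2$, there is $R$ such that
\begin{equation}\label{loc}
\operatorname{supp}\tp_j\subset M^{-j}[-R,R]^d+\Z^d\quad\text{for all }j.
\end{equation}
\end{definition}

The basic example is
\begin{equation}\label{per}
\tp_j(x)=m^j\sum_{k\in\Z^d}u(M^j(x+k)),
\end{equation}
where $u\in L_q(\R^d)$ has compact support and $\|u-u(\cdot-h)\|_{L_q(\R^d)}\le C\omega(|h|)$.

In \eqref{Q}, we always assume that $\vp_j\in\mathcal T_{M^j}$ and $\tp_j\in L_q$. Then $Q_j:L_p\to C(\T^d)$ is continuous, and $Q_jT=\vp_j*\tp_j*T$ for $T\in\mathcal T_{M^j}$. When proving a maximal inequality, we may restrict the supremum to finitely many indices and take $f$ to be a polynomial.

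\section{Auxiliary results}

The first lemma controls the contribution of high frequencies on the grids $M^{-j}\Z^d$.

\begin{lemma}\label{alias}
Let $\{\widehat{\vp_j}\}$ be admissible, let $\{\tp_j\}\in H_q^\omega$, and let \eqref{Dini} hold. Then, for each fixed integer $\nu_0\ge0$,
$$
\|\{Q_j(f-V_{j-\nu_0}f)\}_j\|_{L_p(\ell_r)}\le C\|f\|_p .
$$
\end{lemma}

Its proof requires two further lemmas. The first is a known inequality, due to L\'epingle \cite{Le} for $t=2$. We include a short proof.

\begin{lemma}\label{lep}
Let $\Sigma_0\subset\Sigma_1\subset\dots$ be $\sigma$-algebras on a probability space. Let $w_i\ge0$ be integrable and $\Sigma_i$-measurable, and put $a_i=\mathbb E(w_i\,|\,\Sigma_{i-1})$. Then, for $t\ge1$,
$$
\int\Big(\sum_ia_i^t\Big)^{1/t}\le2\int\Big(\sum_iw_i^t\Big)^{1/t}.
$$
\end{lemma}

\begin{proof}
We may assume that the sums are finite. Put $W_i=(\sum_{\nu\le i}w_\nu^t)^{1/t}$, $W=\max_iW_i$, $d_i=(W_{i-1}^t+a_i^t)^{1/t}-W_{i-1}$, and $Z_i=d_1+\dots+d_i$. Jensen's inequality gives $d_i\le\mathbb E(W_i\,|\,\Sigma_{i-1})-W_{i-1}$, so that $\int\sum_id_i\le\int W$. By convexity,
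$$
a_i^t=(W_{i-1}+d_i)^t-W_{i-1}^t\le(W+Z_i)^t-(W+Z_{i-1})^t.
$$
Summing, we get $(\sum_ia_i^t)^{1/t}\le W+\sum_id_i$.
\end{proof}

The sets $M^{-j}(k+[0,1)^d)$ will be called cells of level $j$. Let $\mathbb E_j$ denote averaging over these cells.

\begin{lemma}\label{block}
Let $a,b$ be integers with $-\nu_0\le a<b$ and $b\ge1$. Put $f_j=(V_{j+b}-V_{j+a})f$ and $h_j=(\mathbb E_j|f_j|^p)^{1/p}$ for $j\ge0$. Then
$$
\|\{h_j\}\|_{L_p(\ell_r)}\le Cb^{1/p}\|f\|_p,
$$
where $C$ does not depend on $a$ and $b$.
\end{lemma}

\begin{proof}
Let $B=b+\nu_0+1$, and let $J$ be a residue class modulo $B$. A sum $\sum_{j\in J}\pm f_j$ has the form $\sum_\nu\epsilon_\nu(V_{\nu+1}-V_\nu)f$ with $|\epsilon_\nu|\le1$. The supports of the symbols of $V_{\nu+1}-V_\nu$ have bounded overlap. Thus, \eqref{LP} gives
\begin{equation}\label{res}
\|\{f_j\}_{j\in J}\|_{L_p(\ell_2)}\le C\|f\|_p .
\end{equation}
For $p\ge2$, it follows that $\sum_j\|h_j\|_p^p=\sum_j\|f_j\|_p^p\le CB\|f\|_p^p$.

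Let $p<2$. On each cell of level $j+B$, let $f_j^*$ be the supremum of $|f_j|$ over that cell. By \eqref{P1}, $f_j^*\le C\Mx f_j$. We apply Lemma~\ref{lep} with $t=2/p$ to the functions $(f_j^*)^p$, $j\in J$. Together with \eqref{res}, this yields
$$
\int\Big(\sum_{j\in J}h_j^2\Big)^{p/2}\le2\int\Big(\sum_{j\in J}(f_j^*)^2\Big)^{p/2}\le C\|f\|_p^p .
$$
Since $p/2<1$, it remains to add these inequalities over the $B$ classes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{alias}]
Let $f_j$ and $h_j$ be as in Lemma~\ref{block}. For $y\in\R^d$, put $\psi_{j,y}=\tp_j-\tp_j(\cdot-M^{1-a-j}y)$ if $a\ge1$, and $\psi_{j,y}=\tp_j$ otherwise. Since $V_{j+a-1}f_j=0$ and $\int\phi=1$, we have
$$
\tp_j*f_j=\int_{\R^d}\phi(y)\,\psi_{j,y}*f_j\,{\rm d}y,\qquad
\|\psi_{j,y}\|_{\mathcal L_{q,j}}\le C(1+|y|)\,\omega(2^{-a}).
$$
Let $g_j$ be the step function equal to $|\tp_j*f_j(M^{-j}k)|$ on $M^{-j}(k+[0,1)^d)$. By \eqref{samp},
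\begin{equation}\label{g1}
\|g_j\|_p\le C\omega(2^{-a})\|f_j\|_p=C\omega(2^{-a})\|h_j\|_p .
\end{equation}
If \eqref{loc} holds, then, for any $p$, we also have
\begin{equation}\label{g2}
|\tp_j*f_j(z)|\le C\omega(2^{-a})\,\Mx h_j(x),\qquad z\in x+M^{-j}[-1,1]^d .
\end{equation}
Indeed, $\psi_{j,y}*f_j(z)$ depends only on the values of $f_j$ in a box $P\ni x$ consisting of at most $C(1+|y|)^d$ cells of level $j$. By H\"older's inequality and \eqref{samp}, its modulus is at most $\|\psi_{j,y}\|_{\mathcal L_{q,j}}\,m^{j/p}\|f_j\|_{L_p(P)}$. The quantity $m^{j/p}\|f_j\|_{L_p(P)}$ does not exceed the sum of the values of $h_j$ on these cells, which is at most $C(1+|y|)^d\Mx h_j(x)$. Integration against $|\phi(y)|$ gives \eqref{g2}.

Next, $Q_jf_j=\vp_j*G_j$, where $G_j$ is obtained from $Q_jf_j$ by replacing $\vp_j$ with the kernel of $V_{j+1}$. By \eqref{P2}, $|G_j|\le C\Mx g_j$. We use admissibility, then \eqref{g1} for $p\ge2$ or \eqref{g2} for $p<2$, and finally Lemma~\ref{block}. This gives
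$$
\|\{Q_jf_j\}\|_{L_p(\ell_r)}\le C\|\{g_j\}\|_{L_p(\ell_r)}\le Cb^{1/p}\omega(2^{-a})\|f\|_p .
$$
We sum over $(a,b)=(-\nu_0,1),(1,2),(2,4),\dots$. This proves the lemma because, by Cauchy's condensation test, \eqref{Dini} is equivalent to
\begin{equation}\label{cond}
\sum_{i\ge0}2^{i/p}\omega(2^{-2^i})<\infty .
\end{equation}
\end{proof}

We now turn to the grids $n^{-1}\Z^d$. For $l\in\Z^d$, put
$$
S_{n,l}f(x)=\sum_{k\in nl+D(n)}\widehat f(k)\e(k\cdot x).
$$
Below, $L\in\{4,8,16,\dots\}$ and $\Lambda_L=\{l\in\Z^d:L/2\le|l|_\infty\le2L\}$. Let $\eta(\xi)=v(\xi/4)-v(\xi/2)$. Then $\eta(l/L)=0$ for $l\notin\Lambda_L$, and $v(l/8)+\sum_L\eta(l/L)=1$. We set
$$
F_{n,L}(x,\theta)=\sum_l\eta(l/L)\,\e(l\cdot\theta)\,S_{n,l}f(x),\qquad J_{n,L}f(x)=\|F_{n,L}(x,\cdot)\|_p .
$$

\begin{lemma}\label{main}
Let $\ep>0$.

{\rm a)} For any numbers $b_l\ge0$,
$$
\Big\|\sup_n\sum_{l\in\Lambda_L}b_l|S_{n,l}f|\Big\|_p\le C_\ep L^\ep\|b\|_{\ell_{p_*}(\Lambda_L)}\|f\|_p .
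$$

{\rm b)} If $d=1$ or $p=2$, then $\|\sup_nJ_{n,L}f\|_p\le C_\ep L^\ep\|f\|_p$.
\end{lemma}

The proof rests on three lemmas. The first is obtained by C.~Fefferman's argument for polygonal sums \cite{F}; we need its uniformity in the direction. For $E\subset\{1,\dots,d\}$ and $z\in\R^E$, let $\Pi_{E,z}$ be the Fourier projection onto $\{k:k_i<z_i\text{ for }i\in E\}$.

\begin{lemma}\label{fef}
Uniformly in $a\in(\R\setminus\{0\})^E$, we have $\|\sup_{t\in\R}|\Pi_{E,ta}f|\|_p\le C\|f\|_p$. In particular, $\|\sup_n|S_{n,l}f|\|_p\le C\|f\|_p$ uniformly in $l$.
\end{lemma}

\begin{proof}
For $d=1$, this is the Carleson--Hunt theorem. In general, let $f$ be a polynomial and let $t$ range over a finite set. Put $\lambda_i(k)=(k_i+\tau)/a_i$ with a sufficiently small $\tau>0$. On the spectrum of $f$, the indicator of $\{k_i<ta_i\}$ equals $\chi_{\{\lambda_i<t\}}$ if $a_i>0$, and $1-\chi_{\{\lambda_i<t\}}$ if $a_i<0$. It therefore suffices to consider, for non-empty $E'\subset E$, the multipliers
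$$
\prod_{i\in E'}\chi_{\{\lambda_i<t\}}=\sum_{i\in E'}\chi_{\{\lambda_i<t\}}\,\chi_{\Gamma_i}.
$$
Here $\Gamma_i$ is the set of $k$ for which $i$ is the first index attaining $\max_{E'}\lambda_\nu(k)$. It is an intersection of at most $d-1$ half-spaces and does not depend on $t$. Projections onto half-spaces are uniformly bounded on $L_p$, by the M.~Riesz theorem and transference. It remains to apply the Carleson--Hunt theorem in the variable $x_i$ to $\chi_{\Gamma_i}(\Df)f$.

Finally, $S_{n,l}$ is a signed sum of $2^d$ projections $\Pi_{\{1,\dots,d\},na}$ with $a_i=l_i\pm\frac12$.
\end{proof}

The next proof combines the Rademacher--Menshov decomposition with Carleson's theorem. For the square variation in one variable, such a combination was used in \cite{LL}.

\begin{lemma}\label{sq}
We have $\big\|\sup_n\big(\sum_{l\in\Lambda_L}|S_{n,l}f|^2\big)^{1/2}\big\|_2\le C(\log L)^d\|f\|_2$.
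\end{lemma}

\begin{proof}
Let $N\in\{1,2,4,\dots\}$. For $N\le n<2N$ and $l\in\Lambda_L$, the sum $S_{n,l}f$ involves only frequencies with
\begin{equation}\label{ann}
NL/4\le|k|_\infty\le5NL .
\end{equation}
These annuli have bounded overlap, so it suffices to take the supremum over $N\le n<2N$.

Put $h=N/(32L)$. By dyadic intervals we mean the intervals $2^\tau h[\nu,\nu+1)$ of length at most $4N$, where $\tau\ge0$ and $\nu$ are integers. They have $O(\log L)$ different lengths. Let $[\alpha,\beta)$ be a side of the cube $n(l+[-\frac12,\frac12)^d)$, and round $\alpha,\beta$ down to $\alpha',\beta'\in h\Z$. Then
$$
\chi_{[\alpha,\beta)}=\chi_{[\alpha',\beta')}+\chi_{[\beta',\beta)}-\chi_{[\alpha',\alpha)},
$$
and $[\alpha',\beta')$ is a disjoint union of $O(\log L)$ dyadic intervals. Multiplying these decompositions, we write $S_{n,l}f$ as a signed sum of $O(\log^dL)$ terms $\Pi_{E,z}f_B$ with distinct pairs $(B,E)$. Here $B$ is a product of dyadic intervals $B_i$, $f_B=\chi_B(\Df)f$, and, for $i\in E$,
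$$
|B_i|=h,\qquad z_i=na_i/2\in B_i,\qquad a_i=2l_i\pm1,\qquad |a_i|\le5L .
$$

Suppose that $z=na/2$ and $z'=n'a'/2$ occur with the same pair $(B,E)$. Then, for $i,\nu\in E$,
$$
\frac n2|a_ia'_\nu-a_\nu a'_i|=|(z_i-z_i')a'_\nu-(z_\nu-z'_\nu)a'_i|\le10Lh<\frac N2 .
$$
Hence the integer vectors $a$ and $a'$ are parallel. Thus, all the points $z$ occurring with $(B,E)$ lie on one line through the origin. Let $H_{B,E}$ be the supremum of $|\Pi_{E,z}f_B|$ over these points. Lemma~\ref{fef} gives $\|H_{B,E}\|_2\le C\|f_B\|_2$.

For fixed $n$, a box $B$ occurs for at most $2^d$ values of $l$, since it lies in the $h$-neighborhood of the corresponding cube. By the Cauchy--Schwarz inequality,
$$
\sum_{l\in\Lambda_L}|S_{n,l}f|^2\le C(\log L)^d\sum_{B,E}H_{B,E}^2 .
$$
The right-hand side does not depend on $n$, and $\sum_B\|f_B\|_2^2\le C(\log L)^d\|f\|_2^2$.
\end{proof}

We also use Bateman's theorem \cite{B} in the form given in \cite[Theorem~3]{BT}. It states that, for $1<p<\infty$ and any measurable $\mu:\R\to\R$, the operator
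$$
H_\mu G(x,\theta)={\rm p.v.}\int_\R G(x-t,\theta+t\mu(x))\,\frac{{\rm d}t}t
$$
satisfies $\|H_\mu G\|_{L_p(\R^2)}\le C_p\|G\|_{L_p(\R^2)}$ whenever $\Ft G(\xi,\xi')$ is supported in a set $\{R<|\xi'|<2R\}$. By a smooth partition of unity, $2R$ may be replaced by $16R$. The Fourier integral of $G$ over the half-plane $\{\xi<\mu(x)\xi'\}$, evaluated at $(x,\theta)$, is a linear combination of $G$ and $H_\mu G$. It therefore obeys the same bound.

\begin{lemma}\label{bat}
Let $d=1$ and $n_0\ge0$. For a polynomial $G(x,\theta)=\sum_k\sum_{l\in\Lambda_L}c_{k,l}\e(kx+l\theta)$, let $R_nG$ be the part of the sum where $-n/2\le k-(n-n_0)l<n/2$. Then, uniformly in $n_0$ and $L$,
$$
\int_\T\sup_n\|R_nG(x,\cdot)\|_p^p\,{\rm d}x\le C\|G\|_{L_p(\T^2)}^p .
$$
\end{lemma}

\begin{proof}
We replace the supremum by a measurable periodic choice $n(x)$ with finitely many values. The operator $R_n$ is the difference of the projections onto the two sets
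$$
\{(k,l):\ k\mp n_0/2+\tau<(n-n_0)(l\pm1/2)\}.
$$
Here $\tau>0$ is so small that it does not affect the projections of $G$ and that no frequency of $G$ lies on a boundary line. Apply Bateman's theorem with $\mu(x)=n(x)-n_0$ to
$$
\e\big((\tau\mp n_0/2)x\pm\theta/2\big)\,G(x,\theta)\,\phi(\delta x)\phi(\delta\theta).
$$
For small $\delta$, the Fourier transform of this function is supported in $\{L/4<|\xi'|<4L\}$. Moreover, the half-plane projection acts on it by replacing $G$ with its discrete projection. Multiplying the $p$-th powers of the norms by $\delta^2$ and letting $\delta\to0$, we obtain the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
a) Fix a measurable choice $n(x)$ and unimodular functions $\epsilon_l(x)$. Consider the bilinear map
$$
(b,f)\mapsto\sum_{l\in\Lambda_L}b_l\,\epsilon_l(x)\,S_{n(x),l}f(x).
$$
By Lemma~\ref{sq}, its norm from $\ell_2\times L_2$ to $L_2$ is $O(\log^dL)$, which settles the case $p=2$. By Lemma~\ref{fef}, its norm from $\ell_1\times L_{p_0}$ to $L_{p_0}$ is $O(1)$ for each $1<p_0<\infty$. Bilinear interpolation gives the bound $O(\log^dL)$ from $\ell_t\times L_p$ to $L_p$, where
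$$
\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta2,\qquad \frac1t=1-\frac\vartheta2 .
$$
As $p_0\to1$ (if $p<2$) or $p_0\to\infty$ (if $p>2$), the exponent $t$ increases to $p_*$. It remains to note that $\|b\|_{\ell_t(\Lambda_L)}\le CL^{d(1/t-1/p_*)}\|b\|_{\ell_{p_*}(\Lambda_L)}$.

b) For $p=2$, the assertion follows from Parseval's identity and Lemma~\ref{sq}. Let $d=1$ and $W(\theta)=\sum_l\eta(l/L)\e(l\theta)$, so that $\|W\|_1\le C$ and $\|W\|_p\le CL^{1/q}$. For $n_0=0$ and $G=f(x)W(\theta)$, we have $R_nG=F_{n,L}$. Lemma~\ref{bat} then gives
\begin{equation}\label{near1}
\Big\|\sup_nJ_{n,L}f\Big\|_p\le CL^{1/q}\|f\|_p .
\end{equation}

We next show that
\begin{equation}\label{nearinf}
\Big\|\sup_nJ_{n,L}f\Big\|_p\le CL^{1/p}\|f\|_p,\qquad p\ge2 .
\end{equation}
For $N=1,2,4,\dots$, put $f_N=\zeta(\Df/(NL))f$, where $\zeta\in C_c^\infty(\R\setminus\{0\})$ equals $1$ for $\frac14\le|\xi|\le5$. By \eqref{LP}, $\sum_N\|f_N\|_p^p\le C\|f\|_p^p$. Split $[N,2N)$ into $L$ intervals of length $N/L$. In each of them that contains an integer, fix an integer $n_0$, and define $G$ by
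$$
c_{k,l}=\eta(l/L)\,v\big(k/(12n_0)\big)\,\widehat{f_N}(k+n_0l).
$$
If $n$ lies in the same interval, then $R_nG$ involves only $|k|\le3N$, where $v(k/(12n_0))=1$. In view of \eqref{ann}, we get $R_nG(x,\theta)=F_{n,L}(x,\theta-n_0x)$. Hence $\|R_nG(x,\cdot)\|_p=J_{n,L}f(x)$.

On the other hand, a comparison of Fourier coefficients shows that $G$ is the convolution in $\theta$ of $W$ with
$$
\frac1{n_0}\sum_{\nu=0}^{n_0-1}f_N\Big(\frac{\nu+\theta}{n_0}\Big)\mathcal V\Big(x-\frac{\nu+\theta}{n_0}\Big),\qquad
\mathcal V(x)=\sum_kv\Big(\frac k{12n_0}\Big)\e(kx).
$$
Applying \eqref{P2} for fixed $\theta$ and then integrating in $\theta$, we find that $\|G\|_{L_p(\T^2)}\le C\|f_N\|_p$. We now use Lemma~\ref{bat} and sum over the $L$ intervals and over $N$. This proves \eqref{nearinf}.

Finally, we apply the Riesz--Thorin theorem to the linear map $f\mapsto F_{n(x),L}(x,\theta)$, acting from functions on $\T$ to functions on $\T^2$. We interpolate its $L_2$-bound $O(\log L)$ with \eqref{near1} at an exponent close to $1$, or with \eqref{nearinf} at a large exponent. This gives b).
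\end{proof}

\section{Main results}

\subsection{Maximal estimates in terms of best approximation, moduli of smoothness, and $K$-functionals}

\begin{theorem}\label{T1}
Let $1<p<\infty$, let $\{\widehat{\vp_j}\}$ be admissible, and let $\{\tp_j\}\in H_q^\omega$, where $\omega$ satisfies \eqref{Dini}. Let $0<\delta\le1$.

{\rm a)} If $\widehat{\vp_j}\widehat{\tp_j}=1$ on $D(\delta M^j)$ for all $j$, then, for every $f\in L_p$,
$$
\Big\|\sup_{i\ge j}|f-Q_if|\Big\|_p\le CE_{\delta M^j}(f)_p .
$$

{\rm b)} Let $s>0$. Suppose that, for all $j$,
\begin{equation}\label{comp}
1-\widehat{\vp_j}(k)\widehat{\tp_j}(k)=\sum_\beta w_\beta(M^{-j}k)\,\Gamma_{j,\beta}(k),\qquad k\in D(\delta M^j).
\end{equation}
Here the sum is finite, each $w_\beta$ is smooth away from the origin and positively homogeneous of degree $s$, and each $\{\Gamma_{j,\beta}\}_j$ is admissible. Then, for every $f\in L_p$,
$$
\Big\|\sup_{i\ge j}|f-Q_if|\Big\|_p\le C\mathcal K_s^\Delta(f,M^{-j})_p .
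$$
If $s\in\N$, the $K$-functional may be replaced by $\Omega_s(f,M^{-j})_p$.

In both cases, $Q_jf\to f$ almost everywhere.
\end{theorem}

Part a) corresponds to \cite[Theorem~4.1]{KP}. The choices $w_\beta(\xi)=\xi^\beta$, $[\beta]=s$, and $w(\xi)=|\xi|^s$ give the compatibility conditions of \cite[Theorems~4.2 and~4.3]{KP}. Whenever the lower estimate of \cite[Theorem~4.4]{KP} applies, the bound in b) is two-sided.

\begin{proof}
In case a), identity \eqref{comp} holds with an empty sum. Choose $\nu_0$ with $2^{-\nu_0}\le\delta$, and put $U_i=V_{i-\nu_0}$. Then $U_if\in\mathcal T_{\delta M^i}$, so that
\begin{equation}\label{dec}
f-Q_if=(f-U_if)-Q_i(f-U_if)+\sum_\beta\Gamma_{i,\beta}(\Df)\,\mu_\beta(M^{-i}\Df)f,
\end{equation}
where $\mu_\beta(\xi)=w_\beta(\xi)v(M^{\nu_0}\xi)$. The first term is bounded by $|f|+C\Mx f$, and the second is estimated in Lemma~\ref{alias}. The function $\mu_\beta$ has compact support and satisfies $|\xi^\alpha\partial^\alpha\mu_\beta(\xi)|\le C|\xi|^s$. Since $|M^{-1}\xi|\le|\xi|/2$, we have $\|\sum_i\pm\mu_\beta(M^{-i}\cdot)\|_*\le C$. By \eqref{LP} and admissibility, the third term has $L_p(\ell_r)$-norm at most $C\|f\|_p$. Consequently,
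\begin{equation}\label{bd}
\Big\|\sup_i|f-Q_if|\Big\|_p\le C\|f\|_p .
\end{equation}

In case a), we have $Q_iT=T$ for all $T\in\mathcal T_{\delta M^j}$ and $i\ge j$. It remains to apply \eqref{bd} to $f-T$.

In case b), take $g$ with $X:=\||M^{-j}\Df|^sg\|_p<\infty$, and put $T=U_{j-1}g$. We have
$$
\big\|(1-v(M^{\nu_0+1}\xi))|\xi|^{-s}\big\|_*\le C,\qquad
\big\|w_\beta(M^{-\nu}\xi)|\xi|^{-s}\big\|_*\le C2^{-\nu s},\quad\nu\ge0 .
$$
The first bound gives $\|g-T\|_p\le CX$. Since $U_iT=T$ for $i\ge j$, the second bound and \eqref{dec} give $\|T-Q_iT\|_p\le C2^{-(i-j)s}X$. By \eqref{bd},
$$
\Big\|\sup_{i\ge j}|f-Q_if|\Big\|_p\le C\|f-T\|_p+\sum_{i\ge j}\|T-Q_iT\|_p\le C(\|f-g\|_p+X).
$$
Taking the infimum over $g$, we obtain b).

The functions $\sup_{i\ge j}|f-Q_if|$ decrease in $j$, and their norms tend to zero. This proves the last assertion.
\end{proof}

\subsection{Maximal estimates over all uniform grids}

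Let $u_n$, $n\in\N$, be supported in a fixed ball and bounded in $L_q(\R^d)$. Let $\Phi_n$ be smooth on $[-\frac34,\frac34]^d$, with derivatives of each order $\ge0$ bounded uniformly in $n$. We put
$$
\mathcal A_nf(x)=\int_{\R^d}u_n(y)f(x-y/n)\,{\rm d}y,\qquad \mathcal Q_nf=\Phi_n(\Df/n)\,I_n\mathcal A_nf .
$$
This is the operator \eqref{Q} for the grid $n^{-1}\Z^d$ and the kernel $\sum_{k\in D(n)}\Phi_n(k/n)\e(k\cdot x)$. The Dirichlet kernel corresponds to $\Phi_n=1$.

\begin{theorem}\label{T2}
Let $1<p<\infty$. Suppose that one of the following conditions holds uniformly in $n$:
\begin{itemize}
\item[(i)] $|\Ft u_n|\le U$, where $(1+|\xi|)^\gamma U(\xi)\in L_{p_*}(\R^d)$ for some $\gamma>0$;
\item[(ii)] $d=1$ or $p=2$, and $\|u_n-u_n(\cdot-h)\|_{L_q(\R^d)}\le C|h|^\gamma$ for some $\gamma>0$;
\item[(iii)] $\Phi_n$ vanishes outside $[-\frac12,\frac12]^d$, and $\|u_n-u_n(\cdot-h)\|_{L_q(\R^d)}\le C\omega(|h|)$, where $\omega$ satisfies \eqref{Dini}.
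\end{itemize}
Then, for every $f\in L_p$,
\begin{equation}\label{CH}
\Big\|\sup_n|\mathcal Q_nf|\Big\|_p\le C\|f\|_p .
\end{equation}
Moreover, the following estimates hold for all $N\in\N$.

{\rm a)} If $\Phi_n\Ft u_n=1$ on $\delta[-\frac12,\frac12]^d$ for all $n$, where $0<\delta\le1$, then
$$
\Big\|\sup_{n\ge N}|f-\mathcal Q_nf|\Big\|_p\le CE_{\delta N}(f)_p .
$$

{\rm b)} If $s\in\N$ and $\partial^\alpha(1-\Phi_n\Ft u_n)(0)=0$ for all $[\alpha]<s$ and all $n$, then
$$
\Big\|\sup_{n\ge N}|f-\mathcal Q_nf|\Big\|_p\le C\Omega_s(f,1/N)_p .
$$

In cases {\rm a)} and {\rm b)}, $\mathcal Q_nf\to f$ almost everywhere.
\end{theorem}

\begin{proof}
Note that each derivative of $\Ft u_n$ is bounded uniformly in $n$. By \eqref{P1}, $|\mathcal Q_nf|\le C\Mx(I_n\mathcal A_nf)$. In cases (i) and (ii), we therefore estimate $I_n\mathcal A_nf$. For a polynomial $f$, the aliasing formula reads
$$
I_n\mathcal A_nf(x)=\sum_{l\in\Z^d}\e(-nl\cdot x)\,\mathcal A_nS_{n,l}f(x).
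$$
By \eqref{P1},
\begin{equation}\label{bl}
|\mathcal A_nS_{n,l}f|\le Cb_l\,\mathcal P_n(S_{n,l}f),\qquad b_l:=\sup_n\|\Ft u_n\|_{C^{2d}(l+[-1,1]^d)}.
\end{equation}
We insert the partition $1=v(l/8)+\sum_L\eta(l/L)$. The part containing $v(l/8)$ has finitely many terms and is estimated by \eqref{bl} and Lemma~\ref{fef}. Let $Y_{n,L}$ be the part containing $\eta(l/L)$. Since $L$ runs over powers of two, it suffices to prove that
\begin{equation}\label{Y}
\Big\|\sup_n|Y_{n,L}|\Big\|_p\le CL^{-\gamma/2}\|f\|_p .
\end{equation}

\emph{Case} (i). We have $\Ft u_n=\Ft u_n*\Ft\psi$, where $\psi\in C_c^\infty$ equals $1$ on the supports of all $u_n$. Hence, for every $\tau>0$,
$$
b_l\le C_\tau\int_{\R^d} U(\xi)(1+|l-\xi|)^{-\tau}\,{\rm d}\xi .
$$
It follows that $\{(1+|l|)^\gamma b_l\}\in\ell_{p_*}$. By \eqref{bl},
$$
|Y_{n,L}|\le C\Mx\Big(\sup_{n'}\sum_{l\in\Lambda_L}b_l|S_{n',l}f|\Big).
$$
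Thus, Lemma~\ref{main}\,a) gives \eqref{Y}.

\emph{Case} (ii). Put
$$
u_{n,L}(y)=\int_{\R^d}\phi(z)\big(u_n(y)-u_n(y-z/L)\big)\,{\rm d}z .
$$
Its Fourier transform $(1-v(\xi/L))\Ft u_n(\xi)$ coincides with $\Ft u_n$ on $l+[-\frac12,\frac12]^d$ for $l\in\Lambda_L$. By Minkowski's inequality, for every $\tau>0$,
\begin{equation}\label{uL}
\|(1+|\cdot|)^\tau u_{n,L}\|_{L_q(\R^d)}\le C_\tau L^{-\gamma}.
\end{equation}
The function $\widetilde F(x,\theta)=F_{n,L}(x,\theta-nx)$ belongs to $\mathcal T_n$ in the variable $x$, and $\|\widetilde F(x,\cdot)\|_p=J_{n,L}f(x)$. Using \eqref{P1}, we obtain
\begin{align*}
|Y_{n,L}(x)|&=\Big|\int_{\R^d}u_{n,L}(y)\,\widetilde F(x-y/n,-y)\,{\rm d}y\Big|\\
&\le C\int_{\R^d}|u_{n,L}(y)|(1+|y|)^{2d}\,\mathcal P_n\big(\widetilde F(\cdot,-y)\big)(x)\,{\rm d}y .
\end{align*}
The last factor is periodic in $y$. H\"older's inequality on unit cubes, \eqref{uL}, and Minkowski's inequality now give $|Y_{n,L}|\le CL^{-\gamma}\mathcal P_n(J_{n,L}f)$. Thus, \eqref{Y} follows from Lemma~\ref{main}\,b).

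\emph{Case} (iii). Take $M=2$, $\nu_0=0$, and $2^j\le n<2^{j+1}$. The periodic kernel of $\mathcal A_n$ satisfies \eqref{Hw} and \eqref{loc} at level $j$, uniformly in $n$. In the notation of Lemma~\ref{block}, inequalities \eqref{P2} and \eqref{g2} give
$$
|\mathcal Q_nf_j|\le C\omega(2^{-a})\,\Mx\Mx h_j .
$$
Also, $|\mathcal Q_nV_jf|\le C\Mx f$ by \eqref{P1}, since $V_jf\in\mathcal T_n$. We apply Lemma~\ref{block}, sum over $(a,b)=(0,1),(1,2),(2,4),\dots$, and use \eqref{cond}. This completes the proof of \eqref{CH}.

Assertion a) follows by applying \eqref{CH} to $f-T$ with $T\in\mathcal T_{\delta N}$. In case b), Taylor's formula gives
$$
1-\Phi_n(\xi)\Ft u_n(\xi)=\sum_{[\beta]=s}\xi^\beta\,\Gamma_{n,\beta}(\xi),\qquad \xi\in[-\tfrac12,\tfrac12]^d,
$$
where the functions $\Gamma_{n,\beta}$ are supported in $[-1,1]^d$ and uniformly bounded in $C^{2d}$. Let $T=v(\Df/N)g$ and $n\ge N$. By \eqref{P1},
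$$
|T-\mathcal Q_nT|\le C\sum_{[\beta]=s}\Mx\big((\Df/N)^\beta T\big).
$$
By \eqref{LP}, both $\|g-T\|_p$ and the norm of the right-hand side are at most $C\||\Df/N|^sg\|_p$. Applying \eqref{CH} to $f-T$ and minimizing over $g$, we obtain b). Convergence almost everywhere follows as in Theorem~\ref{T1}.
\end{proof}

\begin{corollary}\label{kant}
Relations \eqref{ex1} and \eqref{ex2} hold for all $d\ge1$ and $1<p<\infty$. They remain true if $\sigma$ is replaced by any sequence $\sigma_n\in(0,1]$ with $\inf_n\sigma_n>0$.
\end{corollary}

\begin{proof}
Take $u_n=\sigma_n^{-d}\chi_{[-\sigma_n/2,\sigma_n/2]^d}$. Condition (i) holds with $U(\xi)=C\prod_i(1+|\xi_i|)^{-1}$ and $0<\gamma<1-1/p_*$. The upper bounds follow from part b) with $\Phi_n=1$ and $s=2$, and from part a) with $\Phi_n=1/\Ft u_n$ and $\delta=1$. The lower bound in \eqref{ex2} holds because $\mathcal Q_Nf\in\mathcal T_N$.

For the lower bound in \eqref{ex1}, we argue as in \cite[Theorem~4.4]{KP}. Put $T=\mathcal Q_Nf$, so that $T-\mathcal A_NT=\mathcal Q_N(f-T)$. Since $1-\Ft u_N(\xi)\ge c|\xi|^2$ on $[-\frac34,\frac34]^d$, the $\|\cdot\|_*$-norm of $v(\xi/2)|\xi|^2/(1-\Ft u_N(\xi))$ is bounded uniformly in $N$. Therefore,
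$$
\mathcal K_2^\Delta(f,1/N)_p\le\|f-T\|_p+C\|T-\mathcal A_NT\|_p\le C\|f-\mathcal Q_Nf\|_p .
$$
\end{proof}

\subsection{Sharpness of the conditions on the kernels}

We first show that \eqref{Dini} cannot be weakened for any $p$, $d$, or $M$.

\begin{theorem}\label{T3}
Let $1<p<\infty$, and let $\omega$ be a modulus of continuity for which \eqref{Dini} fails. Then there exist $f\in L_p$ and kernels $\{\tp_j\}\in H_q^\omega$ of the form \eqref{per} such that
$$
\sup_{i\ge j}|f-Q_if|\notin L_p\quad\text{for every }j .
$$
This holds both for $\widehat{\vp_j}=\chi_{D(M^j)}/\widehat{\tp_j}$ and for $\vp_j=\mathscr D_{M^j}$. These choices satisfy all the other hypotheses of Theorem~\ref{T1}, part {\rm a)} and part {\rm b)} with $s=2$, respectively.
\end{theorem}

\begin{proof}
Put $\lambda=\max_i|m_i|$ and $t_i=\lambda^{-2^{i+1}}$, $i\ge0$. The least concave majorant $\overline\omega$ of $\omega$ satisfies $\overline\omega\le2\omega$ \cite[Ch.~2, \S6]{DL}. Let $\omega^*$ interpolate $\overline\omega$ linearly between the points $t_i$ and be constant for $t\ge t_0$. Denoting the drop of its slope at $t_i$ by $\beta_i/t_i\ge0$, we have
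$$
\omega^*(t)=\sum_i\beta_i\min\{1,t/t_i\}\le2\omega(t),\qquad \omega^*(t_\nu)\ge\omega(t_\nu).
$$
Since \eqref{cond} fails, $\sum_\nu2^{\nu/p}\omega(t_\nu)=\infty$. Also, $\sum_\nu2^{\nu/p}\min\{1,t_\nu/t_i\}\le C2^{i/p}$. Hence $\sum_i2^{i/p}\beta_i=\infty$. Put $a_k=2^{-i/q}\beta_i$ for $2^i\le k<2^{i+1}$. Then $a\in\ell_q$ and $\sum_ka_k=\infty$.

Let $P=\{x:\frac18<|x_i|<\frac14\text{ for all }i\}$. The sets $M^{-k}P$ are pairwise disjoint. Take a non-zero $\psi\in C_c^\infty(P)$ that is non-negative and even in each variable, and put
$$
u=c_0\sum_{k\ge1}a_k\,m^{k/q}\psi(M^k\cdot),
$$
with $c_0$ chosen so that $\int u=1$. The part of this sum with $2^i\le k<2^{i+1}$ has $L_q$-norm $O(\beta_i)$, and its gradient has $L_q$-norm $O(\beta_i/t_i)$. Thus,
$$
\|u-u(\cdot-h)\|_{L_q(\R^d)}\le C\omega^*(|h|)\le C\omega(|h|).
$$
The function $u$ is even in each variable and supported in $[-\frac18,\frac18]^d$. Hence $\Ft u$ is smooth, $\Ft u\ge2^{-d/2}$ on $[-1,1]^d$, and $1-\Ft u(\xi)=O(|\xi|^2)$. Together with Taylor's formula, this verifies the last assertion of the theorem.

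For $b_k\ge0$, put $(a\star b)_j=\sum_ka_kb_{j+k}$. The unit vector $b=(2J)^{-1/p}\chi_{[1,2J]}$ of $\ell_p$ satisfies $\|a\star b\|_{\ell_p}\ge2^{-1/p}\sum_{k\le J}a_k$. Adding such vectors with weights $2^{-\nu}$ and rapidly growing $J=J_\nu$, we obtain a non-negative $b\in\ell_p$ with $a\star b\notin\ell_p$. Each $(a\star b)_j$ is finite by H\"older's inequality. Define $f\in L_p$ by
$$
f=\sum_{k\ge1}b_k\,m^{k/p}\chi_{M^{-k}P}\quad\text{on }[-\tfrac12,\tfrac12)^d.
$$
Then
$$
\tp_i*f(0)=\int u(y)f(-M^{-i}y)\,{\rm d}y=c\,m^{i/p}(a\star b)_i .
$$
This is the value at zero of $I_{M^i}(\tp_i*f)$. Depending on the choice of $\vp_i$, this polynomial equals $(\Ft u)(M^{-i}\Df)Q_if$ or $Q_if$. In both cases, \eqref{P1} gives $m^{i/p}(a\star b)_i\le C\Mx(Q_if)$ on $M^{-i}P$. Consequently,
$$
\infty=\sum_{i\ge j}(a\star b)_i^p\le C\Big\|\Mx\Big(\sup_{i\ge j}|Q_if|\Big)\Big\|_p^p\le C\Big\|\sup_{i\ge j}|Q_if|\Big\|_p^p .
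$$
\end{proof}

Part a) of the next theorem shows that the condition $\inf_n\sigma_n>0$ in Corollary~\ref{kant} is necessary for almost everywhere convergence. In part b), the hypotheses of \cite[Theorem~4.2]{KP} hold with $s=1$ for every $1<p<\infty$. Thus, those hypotheses alone do not imply almost everywhere convergence.

\begin{theorem}\label{T4}
{\rm a)} If $\sigma_n\in(0,1]$ and $\inf_n\sigma_n=0$, then there is $f\in C(\T^d)$ such that $\sup_n|I_n{\rm Avg}_{\sigma_n/n}f|=\infty$ almost everywhere.

{\rm b)} Let $d=1$, $M=2$, and $\vp_j=\mathscr D_{2^j}$. There are $f\in C(\T)$ and a continuous, compactly supported $u\ge0$ with $\int u=1$ such that, for the kernels \eqref{per}, $\sup_j|Q_jf|=\infty$ almost everywhere.
\end{theorem}

\begin{proof}
In a), we may use functions of one variable, so let $d=1$.

\emph{Step 1: test data.} We use alternating data of the Gr\"unwald--Marcinkiewicz type. Let $K\ge4$ be a power of two, let $n\ge K$, and put
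$$
G(t)=(-1)^t\operatorname{sign}\big(t-\tfrac{K-1}2\big),\qquad t=0,\dots,K-1 .
$$
Suppose that $g((bK+t)/n)=\epsilon_bG(t)$ for $0\le b<\lfloor n/K\rfloor$, where $\epsilon_b=\pm1$, and that $g=0$ at the remaining nodes. We claim that, with absolute constants,
\begin{equation}\label{test}
|I_ng|\ge c\log K-C\quad\text{on}\quad X_n:=\bigcup_b\big\{x:|nx-bK-\tfrac{K-1}2|\le\tfrac14\big\}.
\end{equation}
Indeed, $\mathscr D_n(x)=\kappa(x)\sin\pi nx$, where $\kappa(x)=1/\sin\pi x$ for odd $n$ and $\kappa(x)=\e(-x/2)/\sin\pi x$ for even $n$. Thus,
$$
I_ng(x)=\frac{\sin\pi nx}n\sum_{\nu=0}^{n-1}(-1)^\nu g(\nu/n)\,\kappa(x-\nu/n),
$$
and $|\sin\pi nx|\ge2^{-1/2}$ on $X_n$. Since $\kappa(t)=1/(\pi t)+O(1)$ for $|t|\le\frac12$, the block of nodes around $x$ contributes at least $c\log K-C$ in modulus. On each block, the numbers $(-1)^\nu g(\nu/n)$ have zero sum, and $|\kappa'(t)|\le C\operatorname{dist}(t,\Z)^{-2}$. Hence a block whose index is at cyclic distance $i\ge1$ contributes $O(i^{-2})$. This proves \eqref{test}.

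For $H>1$, say that $f$ (in case a)) or a pair $(u,f)$ (in case b)) has property $(P_H)$ if the supremum in the theorem exceeds $H$ on a set of measure greater than $1-1/H$. Here $u$ is supported in $[-1,0]$ and is not required to be positive or normalized. The property is already witnessed by finitely many indices, so it is stable under small $L_2$-perturbations of $f$ and $u$. We now construct, for every $H$, real examples bounded by $1$. By stability, they can then be taken continuous, with $u(-1)=u(0)=0$.

\emph{Step 2: examples for} a). Fix a large $K$. For every measurable set $Y\subset\T$, we have $|X_n\cap Y|\to|Y|/(2K)$ as $n\to\infty$. We can therefore choose $n_1<n_2<\dots$ with two properties. First, $X_{n_i}$ covers at least the fraction $1/(4K)$ of the set not yet covered. Second, $\sigma_{n_i}$ is so small that changing $f$ by at most $2$ on a set of measure $\sigma_{n_i}$ changes the polynomials with indices $n_1,\dots,n_{i-1}$ by at most $2^{-i}$ uniformly.

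Start with $f=0$. At step $i$, redefine $f$ on the averaging windows of the grid $n_i^{-1}\Z$ so that it equals the test data there. These windows have total measure $\sigma_{n_i}$. By \eqref{test}, property $(P_H)$ holds after finitely many steps.

\emph{Step 3: examples for} b). Let $x_1,x_2,\dots$ be the digits of $x\in[0,1)$ in base $K$, and put $\pi_k(x)=G(x_1)\cdots G(x_k)$. Since $G$ has mean zero, the functions $\pi_k$ are independent symmetric signs. Put
$$
f=\operatorname{sign}(\pi_1+\dots+\pi_J),\qquad u(y)=f(-y)\chi_{(-1,0]}(y).
$$
Let $n=K^i$ with $i\le J$, and let $z=\nu/n$. The sample at the node $z$ is $\int_0^1f(y)f(z+y/n)\,{\rm d}y$. For $y\in[0,1)$,
$$
\Big|\sum_{k\le J}\pi_k(z+y/n)-\pi_i(z)\sum_{k\le J}\pi_k(y)\Big|\le2i .
$$
For fixed $i$, the measure of the set $\{|\sum_{k\le J}\pi_k|\le2i\}$ tends to zero as $J\to\infty$. Hence the samples tend to the numbers $\pi_i(z)$, and these are test data.

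The set $X_{K^i}$ consists of those $x$ for which $K^{i-1}x$ modulo $1$ lies in a fixed interval. By the ergodicity of $x\mapsto Kx$, these sets cover almost all of $\T$. We first choose $K$ large, then finitely many indices $i$ covering measure greater than $1-1/H$, and finally $J$ large. This gives $(P_H)$.

\emph{Step 4: the category argument.} In case a), property $(P_H)$ defines an open subset of $C(\T)$. This subset is dense. Indeed, let $f_0$ be a polynomial and let $\ep>0$. The operators applied to $f_0$ are uniformly bounded. Hence $f_0+\ep f$ has $(P_H)$ if $f$ is an example from Step~2 with a sufficiently large parameter $H'$. Baire's theorem proves a).

In case b), we work in the real space $C_0(-1,0)\times C(\T)$ and write $Q_j(u,f)$ to show the dependence on $u$. For $u_0\in C_c^\infty(-1,0)$ and a polynomial $f_0$,
$$
Q_j(u_0+\ep u,f_0+\ep f)=Q_j(u_0+\ep u,f_0)+\ep Q_j(u_0,f)+\ep^2Q_j(u,f).
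$$
Let $|u|,|f|\le1$. The first term is bounded uniformly in $j$ and $u$. By \eqref{CH}, the maximal function of the second term is bounded in $L_2$ uniformly in $f$. Taking $(u,f)$ from Step~3 with a sufficiently large $H'$, we see that $(P_H)$ defines a dense open set.

Baire's theorem gives a continuous pair $(u,f)$ with $\sup_j|Q_j(u,f)|=\infty$ almost everywhere. By \eqref{CH}, adding a smooth compactly supported function to $u$ preserves this property. We can thus make $u$ non-negative and then normalize it.
\end{proof}

\begin{remark}\label{open}
Condition \eqref{Dini} is exact for the maximal inequality on the grids $M^{-j}\Z^d$. We do not claim that it is necessary for almost everywhere convergence. For the Dirichlet kernel along all $n$, we do not know whether \eqref{Dini} is sufficient. Nor do we know whether the restriction ``$d=1$ or $p=2$'' can be removed from condition {\rm(ii)} of Theorem~\ref{T2}.
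\end{remark}

\end{document}
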